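**A CONVERGENT PARAMETRIZATION OF RESOLVED VIRTUAL PHOTONS IN INELASTIC $ep$ SCATTERING**

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The quark and gluon distributions of transverse and longitudinal photons are expanded in a series which converges on any interval $0\le P^2\le P^2_{\max}$, including the non-perturbative region. Given light-front positivity, the truncation error is bounded in closed form by the hadronic vacuum polarization, and no linear parametrization can guarantee a faster geometric rate. The $P^2$ integral in $ep$ cross sections then reduces to a sum over a few fixed virtualities, with a known error and no matching scale.

&nbsp;

A photon exchanged in an $ep$ collision enters a hard process of scale $Q^2$ either *directly* or through its quarks and gluons. The second, *resolved*, contribution requires the parton distributions $f_i(x,Q^2,P^2)$ of a photon of virtuality $P^2$. If the electron is not tagged, it requires their integral over $P^2$. Two regions are under control. At $P^2=0$ the distributions are fitted to data, now with uncertainties [1]. For $\Lambda^2\ll P^2\ll Q^2$ they are calculable [2], and known to next-to-next-to-leading order [3].

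The region in between has been modelled. Borzumati [4], reporting on work with Schuler [5], proposed to use real-photon distributions below a value $P^2_{\rm cut}$. Above it, the quarks are taken from the parton model and the gluon is dropped. She called for a parametrization covering all virtualities. Drees and Godbole [6] then gave interpolations with one free scale, and Glück, Reya, Stratmann and Schienbein [7] gave $P^2$-dependent boundary conditions. Schuler and Sjöstrand [8] used a dispersion integral which is diagonal in the hadronic mass. Each of these works selects a shape in $P^2$. To my knowledge, none comes with an error bound or with a sequence of improvements known to converge. The total momentum of the partons, on the other hand, has an exactly known $P^2$ dependence, found by Frankfurt and Gurvich [9].

Here I give a parametrization with both properties, show that its rate of convergence is optimal, and carry out the $P^2$ integration. Several tools are borrowed. Elliptic variables for fast expansions are due to Cutkosky and Deo and to Ciulli [10]. Bounding expansion coefficients by a two-point function is standard for form factors [11]. Optimal rates for classes of analytic functions, and conformally mapped quadrature, are studied in [12]. The new results are the bounds (8), (14) and (17) for the photon.

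I work at lowest order in $\alpha$, write $t=P^2$, and leave $Q^2$ implicit. Two assumptions are made, both belonging to the usual light-front description of the photon [13].

The first is that the distributions are number densities. In the theory cut off at the resolution $Q$ there are operators $\hat f_i(x)$, acting on hadronic states of given light-front momentum, such that

$$
\hat f_i(x)\ge0,\qquad \sum_i\int_0^1dx\,x\,\hat f_i(x)=1,\qquad f_i(x,t)=\langle t|\hat f_i(x)|t\rangle . \tag{1}
$$

Here $i$ runs over quarks, antiquarks and the gluon, and $|t\rangle$ is the hadronic component of the photon. Positivity is not automatic in the $\overline{\rm MS}$ scheme [14]; changes of scheme are discussed below.

The second is that $|t\rangle$ is given by first-order perturbation theory in the electric charge. It is therefore proportional to $(M^2+t)^{-1}\epsilon\cdot J|{\rm vac}\rangle$, where $M$ is the hadronic mass operator. A transverse polarization vector does not depend on $t$. For a longitudinal one, current conservation leaves only $\sqrt t\,J^+/p^+$. The spectral function of the current is proportional to $(p^\mu p^\nu-sg^{\mu\nu})R(s)$, with $R$ the usual $e^+e^-$ ratio. Hence

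$$
|t\rangle_T=\frac{M^2}{M^2+t}\,|\gamma\rangle_T,\qquad |t\rangle_L=\frac{\sqrt t\,M}{M^2+t}\,|\gamma\rangle_L , \tag{2}
$$

where $M^2$ has the same spectral measure $d\rho$ in both states $|\gamma\rangle$:

$$
d\rho=\frac{\alpha}{3\pi}R(s)\frac{ds}{s}\quad(s\ge s_0=4m_\pi^2),\qquad N=\int d\rho,\qquad \Delta(t)=\int d\rho\,\frac{t}{s+t}. \tag{3}
$$

The cut-off makes $N$ finite and is taken to leave $R$ unchanged for $s\ll Q^2$. Then $N$ is the momentum carried by the partons of a real photon, and $\Delta(t)$ is the hadronic running of $\alpha$, up to relative corrections of order $t/Q^2$. As a check, (1)–(3) give

$$
\sum_i\int dx\,x f^T_i=N-\frac{d}{dt}\big[t\Delta(t)\big],\qquad \sum_i\int dx\,x f^L_i=t\,\Delta'(t), \tag{4}
$$

which are the sum rules of [9]. Nothing else is assumed about the matrix elements of $\hat f_i$. The ansatz of [8] is the special case in which they vanish between states of different mass.

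Errors will be measured by the amount of misplaced momentum, $\|g\|=\sum_i\int_0^1dx\,x\,|g_i(x)|$. For any two states, positivity gives $|\langle\phi|\hat f_i|\chi\rangle|^2\le\langle\phi|\hat f_i|\phi\rangle\langle\chi|\hat f_i|\chi\rangle$. The Cauchy–Schwarz inequality in $x$ and $i$, together with (1), then gives

$$
\big\|\langle\phi|\hat f|\chi\rangle\big\|\le\langle\phi|\phi\rangle^{1/2}\langle\chi|\chi\rangle^{1/2}. \tag{5}
$$

Now fix any $t_m=P^2_{\max}$. Let $K$ and $K'$ be the complete elliptic integrals, and sn, cn, dn the Jacobi functions, of parameter $m=t_m/(t_m+s_0)$. Define

$$
t(\theta)=s_0\left[\frac1{{\rm dn}^2(K\theta/\pi)}-1\right],\qquad h=\frac{\pi K'}{K},\qquad q=e^{-h}. \tag{6}
$$

As $\theta$ goes from $0$ to $\pi$, $t$ increases from $0$ to $t_m$. The main result is the following.

*For $\lambda=T,L$ and all $0\le t\le t_m$,*

$$
f^\lambda_i(x,t)=f^\lambda_i(x,0)+\sum_{k=1}^\infty c^\lambda_{k,i}(x)\,(1-\cos k\theta),\qquad f_i^L(x,0)=0 . \tag{7}
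$$

*The coefficients do not depend on $t$ and obey $\|c_k^\lambda\|\le b_k^\lambda$, where*

$$
b_k^T=\frac{4\left[\sqrt{\nu N}+\nu\,(k-1+\sinh^{-2}h)\right]}{\sinh kh},\qquad b_k^L=\frac{4k\nu}{\sinh kh}, \tag{8}
$$

$$
\nu=\left(\frac{\pi}{2K}\right)^2\big[\Delta(t_m)-\Delta(-s_0)\big]. \tag{9}
$$

*Stopping after $n$ terms leaves an error of at most $2\sum_{k>n}b_k^\lambda=O(nq^n)$ at every $t$.*

The idea of the proof is to expand the state rather than the distribution. The function $t(\theta)$ is even and elliptic of order two, with periods $2\pi$ and $2ih$. Since ${\rm dn}(u+iK')=-i\,{\rm cn}\,u/{\rm sn}\,u$, the only solutions of $t(\theta)=-s$ in a period cell are $\theta=\pm\sigma+ih$, where

$$
s=\frac{s_0}{{\rm cn}^2(K\sigma/\pi)},\qquad 0<\sigma<\pi .
$$

Set $\eta(s)=d\sigma/d\ln s=(\pi/2K)\,{\rm cn}/({\rm sn}\,{\rm dn})$. At this argument ${\rm sn}^2=1-s_0/s$ and ${\rm dn}^2=s_0(s+t_m)/[s(s_0+t_m)]$, so that

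$$
\eta^2=\left(\frac{\pi}{2K}\right)^2\left[\frac{t_m}{s+t_m}+\frac{s_0}{s-s_0}\right],\qquad \int d\rho\,\eta^2=\nu . \tag{10}
$$

The integral converges at threshold, where $R\propto(s-s_0)^{3/2}$.

For transverse photons, write $g^T=s/(s+t(\theta))=\sum_j g^T_je^{-ij\theta}$ with integer $j$. The residues of $g^T$ at $\pm\sigma+ih$ are $\mp\eta$. Integrate $g^Te^{ij\theta}$ around the rectangle with corners $\pm\pi$ and $\pm\pi+2ih$. The vertical sides cancel, leaving

$$
g_j^T\,(1-e^{-2jh})=2\eta\,e^{-jh}\sin j\sigma .
$$

For longitudinal photons, take $g^L=\sqrt{st}/(s+t)$, with $\sqrt t=\sqrt{s_0m}\;{\rm sn}/{\rm dn}$. This function changes sign under both periods, so $j$ is now half-integer. At both poles $\sqrt t=i\sqrt s$, and the residues are $\mp i\eta$. The same contour gives

$$
g_j^L\,(1+e^{-2jh})=2i\eta\,e^{-jh}\sin j\sigma .
$$

Thus

$$
g_j^T=\eta\,\frac{\sin j\sigma}{\sinh jh}\quad(j\ne0),\qquad g_j^L=i\eta\,\frac{\sin j\sigma}{\cosh jh}. \tag{11}
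$$

The remaining coefficient $g_0^T$ is the mean of $g^T$ and lies between $0$ and $1$.

By (2), $|t\rangle=\sum_je^{-ij\theta}|j\rangle$ with $|j\rangle=g_j(M^2)|\gamma\rangle$. By (10) and (11), the lengths $\ell_j$ of these vectors satisfy

$$
\ell_0^T\le\sqrt N,\qquad \ell_j^T\le\frac{\sqrt\nu}{\sinh|j|h},\qquad \ell_j^L\le\frac{\sqrt\nu}{\cosh jh}.
$$

They are summable, so the expansion may be inserted term by term in (1). Since $f$ is even in $\theta$, this yields (7), and (5) bounds the coefficients:

$$
c_k=-2\sum_j\langle j|\hat f|j-k\rangle,\qquad \|c_k\|\le2\sum_j\ell_j\,\ell_{j-k}. \tag{12}
$$

In the longitudinal case the sum telescopes,

$$
\sum_j\frac{\sinh kh}{\cosh jh\,\cosh(j-k)h}=\sum_j\big[\tanh jh-\tanh(j-k)h\big]=2k ,
$$

which gives $b_k^L$. In the transverse case the terms $j=0$ and $j=k$ contribute at most $2\sqrt{\nu N}/\sinh kh$ to the sum. The others contribute at most $\nu/\sinh kh$ times

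$$
\begin{aligned}
&\sum_{j=1}^{k-1}\big[\coth jh+\coth(k-j)h\big]+2\sum_{j\ge1}\big[\coth jh-\coth(j+k)h\big]\\
&\qquad\le\;2(k-1)+4\sum_{j\ge1}(\coth jh-1)\;\le\;2(k-1)+\frac{2}{\sinh^2h}.
\end{aligned}\tag{13}
$$

The last step uses $\coth jh-1\le2q^{2j}/(1-q^2)$. This gives $b_k^T$ and completes the proof.

The series also converges point by point in $x$. For any $h'<h$ the sum $\sum_ke^{kh'}\|c_k\|$ is finite, and so $\sum_ke^{kh'}|c_{k,i}(x)|$ is finite for almost every $x$. The distributions are therefore analytic in $t$ throughout the interval. A step or a kink at a matching point, as in [4,7], can only be an approximation.

The coefficients behave like the distributions of an ordinary hadron. They are the projections $c_k=-(2/\pi)\int_0^\pi d\theta\,f\cos k\theta$, from which anything independent of $t$ drops out. At leading power in $t/Q^2$ this has three consequences.

- The point-like term of the evolution equation is absent, so the $c_k^T$ evolve homogeneously in $Q^2$. The same holds for the $c_k^L$, since $f^L$ itself does [15].
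- Terms moved between the direct and resolved contributions to avoid double counting affect only $f^T(x,0)$. The hadronic part of a change of scheme convolutes every $c_k$ with the same kernel and preserves the form (7). The constants (8) refer to the scheme (1).
- The leading-order evolution operator is positive and conserves momentum, so it cannot increase $\|\cdot\|$. An error bound established at one scale holds at all higher ones.

Moreover, the total momentum of each $c_k$ is fixed by projecting (4). When $t_m$ lies in the perturbative region, the solution of [2,3] provides further linear conditions on the $c_k$.

The size of the error is shown in Table 1, obtained by direct evaluation of (8). The lattice result of [16] gives $\Delta=0.84\times10^{-3}$ at $0.1\,{\rm GeV}^2$ and $3.86\times10^{-3}$ at $1\,{\rm GeV}^2$. Continuing its rational fit to threshold gives $-\Delta(-s_0)\simeq0.93\times10^{-3}$. This last number is an estimate, and I round it up to $10^{-3}$. I take $N=0.01\simeq1.4\,\alpha$. For comparison, the second paper of [7] finds $1.12\,\alpha$ at $Q^2=4\,{\rm GeV}^2$. The value of $N$ grows with $\ln Q^2$, which lowers the entries.

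| $t_m$ (GeV²) | $q$ | $10^3\,\nu$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|---|
| 0.1 | 0.051 | 1.24 | 0.022 | 0.0014 | $9\times10^{-5}$ | $6\times10^{-6}$ |
| 1 | 0.159 | 1.61 | 0.30 | 0.059 | 0.012 | 0.0021 |

**Table 1.** The bound $2\sum_{k>n}b_k^T/N$ on the error after $n$ terms, summed over quarks and gluon. The longitudinal bounds are smaller.

The region $P^2\sim\Lambda^2$ is thus described by two functions of $x$ per parton, to $0.14\%$ of the total momentum. Widening the interval costs little. The standard inequality $\pi K/2K'<\ln(4/\sqrt{1-m})$ gives $h>\pi^2/\ln[16(1+t_m/s_0)]$, so that $q<0.37$ even for $t_m=80\,{\rm GeV}^2$.

It is natural to ask whether another choice of functions of $t$ would converge faster. The assumptions do not allow this to be guaranteed.

*Let $V$ be any $n$-dimensional space of continuous functions on $[0,t_m]$. There are operators obeying (1) for which every parametrization of $f^T$ by functions in $V$, with arbitrary $x$-dependent coefficients, has at some $t$ an error of at least*

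$$
\frac{N-\Delta(t_m)}{\sqrt N}\;\frac{\sqrt{\pi\omega_n/8}}{\sinh(n+1)h}. \tag{14}
$$

*Here $\omega_n$ is the infimum of $\alpha R\eta/3\pi$ on $\delta\le\sigma\le\pi-\delta$, with $\delta=\pi/[8(n+1)]$.*

Near threshold $R\eta\propto\sigma^2$, and at large mass $s\propto(\pi-\sigma)^{-2}$ and $\eta\propto\pi-\sigma$. For any cut-off which damps $R$ no faster than a power of $s$, $\omega_n$ therefore falls at most as a power of $n$. The bounds (8) and (14) then have the same geometric rate $q$.

To prove (14), take any operator $0\le A\le1$. Assign $\hat f=A/x$ to the gluon and $\hat f=(1-A)/x$ to one quark flavour. Then (1) holds, and the gluon momentum is $\langle t|A|t\rangle$. It is enough to show that for some $A$ this function is far from $V$.

Let $|u\rangle=|\gamma\rangle/\sqrt N$ and $u(t)=\langle u|t\rangle=[N-\Delta(t)]/\sqrt N$. This function is positive and decreasing. The space $V/u$ has dimension $n$, so there is a function

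$$
w(\theta)=\sum_{j=1}^{n+1}w_j\cos j\theta,\qquad \sum_jw_j^2=1,
$$

orthogonal to it on $[0,\pi]$. Let $\ell$ be the length of $\sum_jw_j|j\rangle$, let $|v\rangle$ be the unit vector along it, and put $v(t)=\langle v|t\rangle$. The two operators

$$
A_\pm=\tfrac12\pm\tfrac14\big(|u\rangle\langle v|+|v\rangle\langle u|\big)
$$

lie between $0$ and $1$, and their expectation values differ by $u(t)v(t)$.

Suppose both expectation values are uniformly within $\varepsilon$ of $V$. Then $v$ is within $2\varepsilon/u(t_m)$ of $V/u$. Using $\int_0^\pi d\theta\,\cos j\theta\,|t\rangle=\pi|j\rangle$ and $\int_0^\pi|w|\,d\theta\le\pi/\sqrt2$, one finds

$$
\pi\ell=\int_0^\pi w\,v\,d\theta\le\frac{\sqrt2\,\pi\,\varepsilon}{u(t_m)} .
$$

On the other hand, by (11),

$$
\ell^2=\frac{\alpha}{3\pi}\int_0^\pi d\sigma\,R\,\eta\,p^2,\qquad p(\sigma)=\sum_{j=1}^{n+1}w_j\frac{\sin j\sigma}{\sinh jh}.
$$

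Orthogonality of the sines gives $\int_0^\pi p^2\ge\pi/[2\sinh^2(n+1)h]$. The Cauchy–Schwarz inequality gives $p^2\le[2(n+1)/\pi]\int_0^\pi p^2$, so the two end intervals of length $\delta$ carry at most half of this integral. Hence $\ell^2\ge\pi\omega_n/[4\sinh^2(n+1)h]$, and $\varepsilon$ is at least (14).

I now turn to the integral over $P^2$. Averaged over the electron azimuth, the fluxes of photons with momentum fraction $y$ are [17]

$$
\Phi_T=\frac{\alpha}{2\pi}\left[\frac{1+(1-y)^2}{y\,t}-\frac{2m_e^2y}{t^2}\right],\qquad \Phi_L=\frac{\alpha}{2\pi}\,\frac{2(1-y)}{y\,t}, \tag{15}
$$

for $t\ge m_e^2y^2/(1-y)$. By (2) and (5), $\|f^\lambda(t)-f^\lambda(0)\|\le2Nt/s_0$. The electron mass can therefore be neglected in this difference, at a relative cost of $m_e^2/s_0$ times logarithms. The parton distributions of the electron, for $t\le t_m$, become

$$
f^e=\Phi_{\rm WW}\otimes f^T(0)+\frac{\alpha}{2\pi}\left[\frac{1+(1-y)^2}{y}\otimes J^T+\frac{2(1-y)}{y}\otimes J^L\right], \tag{16}
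$$

where $\Phi_{\rm WW}=\int^{t_m}dt\,\Phi_T$ is the Weizsäcker–Williams flux and

$$
J^\lambda=\int_0^{t_m}\frac{dt}{t}\,\big[f^\lambda(t)-f^\lambda(0)\big].
$$

Regard $d\mu=(1-\cos\theta)\,dt/t$ as a positive measure in the variable $\cos\theta$, and call its total mass $I$. Let $\theta_r$ and $W_r$ be the nodes and weights of its $n$-point Gauss rule, and put $t_r=t(\theta_r)$. These depend only on $t_m$ and the pion mass.

*For every $x$-dependence compatible with (1),*

$$
\left\|J^\lambda-\sum_{r=1}^n\frac{W_r}{1-\cos\theta_r}\big[f^\lambda(t_r)-f^\lambda(0)\big]\right\|\le E^\lambda_n\equiv2I\sum_{l\ge1}l(l+1)\,b^\lambda_{2n+l}=O(nq^{2n}). \tag{17}
$$

Indeed, by (7), $J$ is the integral with respect to $\mu$ of the sum of the $c_k$ multiplied by

$$
\frac{1-\cos k\theta}{1-\cos\theta}=k+2\sum_{j=1}^{k-1}(k-j)\cos j\theta .
$$

The Gauss rule integrates $\cos j\theta$ exactly for $j<2n$. For larger $j$ its error is at most $2I$, because its weights are positive and add up to $I$. The terms with $k\le2n$ thus have no error. For $k=2n+l$ the error is at most $4I\sum_{j=2n}^{k-1}(k-j)=2I\,l(l+1)$, and (17) follows.

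The moments of $\mu$ are obtained from Jacobi's products for sn and dn, which give

$$
\frac{d\ln t}{d\theta}=\cot\frac\theta2-4\sum_{j\ge1}\frac{(-q)^j}{1+(-q)^j}\sin j\theta . \tag{18}
$$

For an anti-tagging cut $t_m=1\,{\rm GeV}^2$, the first four moments in $\cos\theta$ are $I=3.653$, $-0.651$, $1.266$ and $-0.395$. The two-point rule is then

$$
J\simeq2.966\,\big[f(0.0753\,{\rm GeV}^2)-f(0)\big]+1.315\,\big[f(0.587\,{\rm GeV}^2)-f(0)\big]. \tag{19}
$$

It holds for quarks and gluons alike, and for both polarizations. As a check, the shape $(1+t/0.6\,{\rm GeV}^2)^{-2}$ gives $-1.603$, against the exact $-1.606$.

With the inputs of Table 1, $E_2^T\le0.023\,N$ and $E_2^L\le0.018\,N$. The two kernels in (16) have momentum integrals $4/3$ and $1$, so the error on $f^e$ is at most $(\alpha/2\pi)(\frac43E^T_n+E^L_n)$. The first term of (16) carries the momentum

$$
\frac{\alpha N}{2\pi}\left[\frac43\ln\frac{t_m}{m_e^2}+\frac{10}9\right]=21.3\,\frac{\alpha N}{2\pi}.
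$$

The error of (19) is therefore below $0.25\%$ of this momentum. With three nodes it is below $0.01\%$.

To conclude, consider what these bounds mean for a given process. A resolved cross section has the form $\sum_i\int dz\,f_i^e(z)\hat\sigma_i(z)$. Its error is at most the error on $f^e$ multiplied by $\sup_{i,z}|\hat\sigma_i(z)|/z$. The gluon needs no separate treatment, and no $P^2_{\rm cut}$ has to be chosen. The bounds are, however, measured against the total momentum. A process which probes a small part of it, such as the gluon at large $x$, needs more terms for the same relative accuracy. Corrections of order $P^2/Q^2$ to the hard process are not included, and for $P^2\sim Q^2$ fixed-order calculations remain the appropriate tool.

The functions $c_k(x)$ are bounded here, but they are not predicted. They must be fitted to tagged data, with the help of the perturbative solution and the sum rules (4), or computed on the lattice. What has been shown is that a few such functions suffice, with an error known before the fit is made. Their determination from HERA data and at the Electron-Ion Collider is the next step.

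**References**

[1] M. Chithirasreemadam et al., arXiv:2606.07189; A. Buckley, F. Krauss, P. Meinzinger and V.A. Narendran, arXiv:2610.31224.

[2] T. Uematsu and T.F. Walsh, Phys. Lett. B101 (1981) 263; Nucl. Phys. B199 (1982) 93; G. Rossi, Phys. Rev. D29 (1984) 852.

[3] T. Ueda, K. Sasaki and T. Uematsu, hep-ph/0703296; see also arXiv:0902.3086.

[4] F.M. Borzumati, *Resolved virtual photon contributions to inelastic ep scattering*, Proceedings of the XV Meeting on Elementary Particle Physics, Kazimierz (1992).

[5] F.M. Borzumati and G.A. Schuler, Z. Phys. C58 (1993) 139.

[6] M. Drees and R.M. Godbole, Phys. Rev. D50 (1994) 3124.

[7] M. Glück, E. Reya and M. Stratmann, Phys. Rev. D51 (1995) 3220; M. Glück, E. Reya and I. Schienbein, hep-ph/9903337.

[8] G.A. Schuler and T. Sjöstrand, Z. Phys. C68 (1995) 607; hep-ph/9601282. The dispersion relation in $P^2$ goes back to J.D. Bjorken, SLAC-PUB-5103 (1989), and A.S. Gorski et al., Z. Phys. C44 (1989) 523.

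[9] L.L. Frankfurt and E.G. Gurvich, hep-ph/9505406.

[10] R.E. Cutkosky and B.B. Deo, Phys. Rev. 174 (1968) 1859; S. Ciulli, Nuovo Cim. 61A (1969) 787.

[11] S. Okubo, Phys. Rev. D3 (1971) 2807; C.G. Boyd, B. Grinstein and R.F. Lebed, Phys. Rev. Lett. 74 (1995) 4603.

[12] S.D. Fisher and C.A. Micchelli, Duke Math. J. 47 (1980) 789; N. Hale and L.N. Trefethen, SIAM J. Numer. Anal. 46 (2008) 930.

[13] V.N. Gribov, Sov. Phys. JETP 30 (1970) 709; J.D. Bjorken, J.B. Kogut and D.E. Soper, Phys. Rev. D3 (1971) 1382.

[14] A. Candido, S. Forte and F. Hekhorn, arXiv:2006.07377; J. Collins, T.C. Rogers and N. Sato, arXiv:2111.01170.

[15] J. Chýla, hep-ph/0006232.

[16] M. Cè et al., JHEP 08 (2022) 220; T. San José et al., arXiv:2212.02366, eqs. (10) and (12).

[17] V.M. Budnev, I.F. Ginzburg, G.V. Meledin and V.G. Serbo, Phys. Rep. 15 (1975) 181.
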